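\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of the Harnack inequalities for stochastic
Cahn-Hilliard equations with logarithmic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the stochastic Cahn-Hilliard equation with logarithmic free energy,
Gouden\`ege and Xie obtained an asymptotic log-Harnack inequality under highly
degenerate noise and a Harnack inequality with power under conservative white noise.
We derive both from one estimate, proved with a bounded linear feedback.
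The coupled solutions are never made to meet, so no singular drift or stopping time
occurs. The inequality with power is obtained with a smaller constant and for every
value of the parameter $\lambda$. In the asymptotic inequality we obtain the optimal
coefficient $((\lambda-2)^+)^2/16$. This gives the published coefficient $\lambda/8$
when $\lambda\le 3+\sqrt5$, and shows that it fails in general for larger $\lambda$.
\end{abstract}

\section{Introduction}\label{sec-1}

The Cahn-Hilliard equation \cite{CH} models the separation of a binary mixture into
phases. Its unknown is a rescaled concentration, which should stay in $[-1,1]$. When
thermal noise is added, this constraint is imposed by a logarithmic nonlinearity together
with two reflection measures $\eta_\pm$, carried by the sets $\{u=\pm1\}$. The resulting
equation on $(0,1)$ is
\begin{equation}\label{sch}
du=-\frac12A\Big\{Au+\log\frac{1-u}{1+u}+\lambda u+\eta_--\eta_+\Big\}dt+B\,dW,
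\end{equation}
where $\lambda>0$, $A$ is the Neumann Laplacian and $W$ is a cylindrical Wiener process on
$L^2(0,1)$. Its semigroup was constructed by polynomial approximation, in \cite{DG} for
conservative white noise and in \cite{GM} for colored noise.

Dimension-free Harnack inequalities go back to Wang \cite{W97}, and their asymptotic
version to Xu \cite{Xu}; see \cite{W13,BWY} for applications and \cite{LWZ} for recent work
on reflected equations. For \eqref{sch} they are the two main results of Gouden\`ege and
Xie \cite{GX}: Theorem 2.3 there treats degenerate noise, and Theorem 3.3 treats white noise
with $\lambda<\pi^2$.

The usual proof of an inequality with power is coupling by change of measure \cite{ATW},
in which an extra drift forces two solutions to meet by a given time. That drift is singular.
In \cite{W07,DRW} it is non-Lipschitz on the diagonal, so one has to solve an equation with
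such a drift and control a coupling time. In \cite{W11,GX} it blows up at the terminal time,
and the proof goes through localization, an entropy bound, uniform integrability,
non-explosion and a proof that the coupling succeeds. The discrete-time method of \cite{AC}
avoids these steps, but to apply it here one would have to prove convergence of a
discretization in space and time.

Our observation is that the solutions need not meet. A bounded linear feedback gives a
Harnack inequality with power, up to an error proportional to the final distance and to the
Lipschitz constant of $\log\phi$, where $\phi$ is the test function (Lemma \ref{lem-key}).
For degenerate noise, letting the power tend to infinity gives the first theorem. For white
noise, the final distance can be made arbitrarily small at a bounded cost, which gives the
second. This limit is taken in an inequality between numbers, so no limiting process or
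density has to be constructed.

The ingredients are known. The use of Girsanov's theorem with H\"older's inequality comes
from \cite{ATW}, and the passage from power to logarithm from \cite{W10}. The energy estimate
is the one used for uniqueness in \cite{DG}. Up to its coefficient, our feedback in the
degenerate case is that of \cite{GM,GX}, in the spirit of \cite{HM}. In the white noise case
it is a regularization of the feedback of \cite{W11}. The only facts about \eqref{sch} that we
quote are those which define its semigroup.

We use the following notation. The inner product and norm of $L^2=L^2(0,1)$ are
$\langle\cdot,\cdot\rangle$ and $|\cdot|$. Put $e_0=1$, $e_k(\theta)=\sqrt2\cos(k\pi\theta)$
for $k\ge1$, and $\mu_k=(k\pi)^2$, so that $Ae_k=-\mu_ke_k$. For $z=\sum_{k\ge0}z_ke_k$, set
\[
(z,w)_\gamma=\sum_{k\ge1}\mu_k^\gamma z_kw_k,\qquad |z|_\gamma^2=(z,z)_\gamma,\qquad
\Pi_mz=\sum_{k\le m}z_ke_k .
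\]
Let $\HH^c=\{z:\ z_0=c,\ |z|_{-1}<\infty\}$, with the distance $|x-y|_{-1}$, and fix
$c\in(-1,1)$. We write $B_b(\HH^c)$ for the bounded Borel functions, and
$\|\nabla\phi\|_\infty$ for the supremum of the local Lipschitz constants of $\phi$. Since
$\HH^c$ is convex, this is the Lipschitz constant of $\phi$. Finally, let
\[
\ell=(\lambda-2)^+,\qquad \kappa=\min_{k\ge1}\mu_k(\mu_k+2-\lambda)\in\mathbb R .
\]
On $V=\{z\in\HH^0:|z|_1<\infty\}$ we then have
\begin{equation}\label{eq-D}
D(z):=|z|_1^2-(\lambda-2)|z|^2\ \ge\ \kappa|z|_{-1}^2 .
\end{equation}

Section \ref{sec-2} contains the basic estimate and the degenerate case, and
Section \ref{sec-3} the white noise case.

\section{Asymptotic log-Harnack inequality for degenerate colored noise}\label{sec-2}

The approximating equations are
\begin{equation}\label{spde}
du^n=-\frac12A\{Au^n-p_n(u^n)+\lambda u^n\}dt+B\,dW,\qquad u^n(0)=x\in\HH^c,
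\end{equation}
where $p_n(u)=2\sum_{i=0}^nu^{2i+1}/(2i+1)$. Note that $p_n'\ge2$. A solution on $[0,t]$ is an
adapted process that satisfies \eqref{spde} when tested against each $e_k$ and whose paths
belong to
\[
\mathcal X_n=C([0,t];\HH^c)\cap L^{2n+2}((0,t)\times(0,1)).
\]
The two noises considered in \cite{GX} are the following.

\medskip\noindent
{\bf (D)}: $Be_k=b_ke_k$, where $b_0=0$, $b_k\ge0$ and $\sum_{k\ge1}b_k^2/\mu_k<\infty$.
Moreover, $b_1,\dots,b_N>0$ for some $N$ with $\mu_{N+1}>\lambda$.

\medskip\noindent
{\bf (W)}: $B=(-A)^{1/2}$.

\medskip\noindent
In both cases $B$ is bounded from $L^2$ to $\HH^0$. Put $E=\HH^c$ under {\bf (D)}, and
$E=\{x\in L^2\cap\HH^c:-1\le x\le1\}$ under {\bf (W)}. We recall the construction of the
semigroup. For (i), see \cite{DD} and the preliminary sections of \cite{DG,GM}. Part (ii) is
contained in \cite[Proposition 3.3]{GM} and \cite[Theorem 1.1]{DG}.

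\begin{thm}\label{thm-known}
Assume {\bf (D)} or {\bf (W)}.\\
{\rm (i)} On any stochastic basis carrying $W$, equation \eqref{spde} has a unique solution
$u^n(\cdot;x)$. Its law does not depend on the basis.\\
{\rm (ii)} Put $P_t^{n,c}\phi(x)=\E[\phi(u^n(t;x))]$. There is a Markov semigroup $P_t^c$ such
that, along a subsequence, $P_t^{n,c}\phi(x)\to P_t^c\phi(x)$ for all $t>0$, all $x\in E$ and
all bounded Lipschitz $\phi$ on $\HH^c$.
\end{thm}

Under {\bf (D)}, let $M$ be the norm of $B^{-1}A\Pi_N:\HH^0\to L^2$, where $B$ is inverted on
${\rm span}\{e_1,\dots,e_N\}$, and let
\[
\alpha=\tfrac12\min\{\pi^4,\ \mu_{N+1}(\mu_{N+1}-\lambda)\}.
\]
These are the constants used in \cite{GX}. The main result of this section is the following.

\begin{thm}\label{thm-A}
Assume {\bf (D)}. For $t>0$, $x,y\in\HH^c$ and positive $\phi\in B_b(\HH^c)$ with
$\|\nabla\log\phi\|_\infty<\infty$,
\begin{align}\label{eq-A}
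P_t^c\log\phi(y)\le{}&\log P_t^c\phi(x)
+\frac{\ell^2}{16}\cdot\frac{1-e^{-2\alpha t}}{\alpha}\,M^2|x-y|_{-1}^2\\
&+e^{-\alpha t}\|\nabla\log\phi\|_\infty|x-y|_{-1}.\notag
\end{align}
\end{thm}

\begin{rem}
(i) Theorem 2.3 of \cite{GX} is stated with $\lambda/8$ in place of $\ell^2/16$. The argument
given there yields $\lambda^2/16$: the factor $\lambda/2$ of the control was not squared in
the entropy estimate. Our coefficient is always smaller than $\lambda^2/16$, and it is at most
$\lambda/8$ exactly when $\lambda\le3+\sqrt5$. For every larger $\lambda$, the statement with
$\lambda/8$ is false, by Proposition \ref{prop-sharp} below.\\
(ii) The qualitative consequences drawn in \cite{GX} from \cite[Theorem 2.1]{BWY}, such as the
asymptotic strong Feller property, do not depend on the value of this coefficient.
\end{rem}

The next two lemmas serve for both noises. The first is deterministic.

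\begin{lem}\label{lem-energy}
Let $u,v\in\mathcal X_n$ and $h\in L^2(0,t;\HH^0)$. Suppose that $X=u-v$ satisfies
\[
X'=-\tfrac12A\{AX-p_n(u)+p_n(v)+\lambda X\}+h
\]
when tested against each $e_k$. Then $|X|_{-1}^2$ is absolutely continuous and, for almost
every $s$, we have $X(s)\in V$ and
\begin{equation}\label{eq-energy}
\frac{d}{ds}|X|_{-1}^2\le-D(X)+2(h,X)_{-1}.
\end{equation}
In particular, for $s\le t$,
\begin{equation}\label{eq-stab}
|X(s)|_{-1}^2\le e^{(1+|\kappa|)t}\Big(|X(0)|_{-1}^2+\int_0^s|h|_{-1}^2\Big).
\end{equation}
\end{lem}

\begin{proof}
Multiply the $k$-th equation by $2X_k/\mu_k$, sum over $1\le k\le m$ and integrate. Since
$X_0=0$, the function $X^m=\Pi_mX$ satisfies
\begin{align*}
&|X^m(s)|_{-1}^2-|X^m(0)|_{-1}^2+\int_0^s|X^m|_1^2\\
&\qquad=\int_0^s\big\{\lambda|X^m|^2-\langle p_n(u)-p_n(v),X^m\rangle+2(h,X^m)_{-1}\big\}.
\end{align*}
By M.~Riesz's theorem on Fourier partial sums, $X^m\to X$ in $L^{2n+2}((0,t)\times(0,1))$,
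and $p_n(u)-p_n(v)$ lies in the dual space. Hence the right side converges, and the identity
holds for $X$ with all terms finite. Now $p_n'\ge2$ gives \eqref{eq-energy}. Estimate
\eqref{eq-stab} follows from \eqref{eq-D} and Gronwall's lemma.
\end{proof}

\begin{lem}\label{lem-key}
Assume {\bf (D)} or {\bf (W)}. Let $\Gamma:[0,t]\to\mathcal L(\HH^0,L^2)$ and
$a:[0,t]\to\mathbb R$ be continuous, and suppose that
\begin{equation}\label{eq-cond}
D(z)+2(B\Gamma(s)z,z)_{-1}\ge2a(s)|z|_{-1}^2,\qquad z\in V,\ s\le t.
\end{equation}
Put $r(s)=\exp(-\int_0^sa)$ and $J=\int_0^t\|\Gamma(s)\|^2r(s)^2ds$. Then, for $p>1$,
$x,y\in E$ and positive $\phi\in B_b(\HH^c)$ with $L=\|\nabla\log\phi\|_\infty<\infty$,
\begin{equation}\label{eq-key}
\big(P_t^c\phi^{1/p}(y)\big)^p\le P_t^c\phi(x)\,
\exp\Big\{\frac{pJ|x-y|_{-1}^2}{2(p-1)}+L\,r(t)|x-y|_{-1}\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Fix $n$, and write $u=u^n(\cdot;x)$ and $\delta=|x-y|_{-1}$.

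\medskip\noindent{\it Step 1: the feedback.}
Let $\mathcal A$ be the space of continuous adapted $L^2$-valued processes on $[0,t]$ that are
bounded by a deterministic constant. For $\xi\in\mathcal A$, Girsanov's theorem shows that
$W+\int_0^\cdot\xi$ is a cylindrical Wiener process under the equivalent probability
$R^\xi\PP$, where
\[
R^\xi=\exp\Big(-\int_0^t\langle\xi,dW\rangle-\frac12\int_0^t|\xi|^2\Big).
\]
Let $v^\xi$ be the solution of \eqref{spde} driven by this process and started at $y$, as
given by Theorem \ref{thm-known}(i). Set $(T\xi)(s)=\Gamma(s)(u(s)-v^\xi(s))$.

Lemma \ref{lem-energy} applies pathwise to $u-v^\xi$ with $h=-B\xi$, and to $v^\xi-v^\zeta$
with $h=B(\xi-\zeta)$. By \eqref{eq-stab}, $T$ maps $\mathcal A$ into itself, and
\[
|T\xi(s)-T\zeta(s)|^2\le C\int_0^s|\xi-\zeta|^2
\]
with a deterministic $C>0$. Thus $T$ is a contraction for the complete norm
$\|\sup_se^{-Cs}|\xi(s)|\,\|_{L^\infty(\PP)}$. Let $\xi$ be its fixed point, $v=v^\xi$ and
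$X=u-v$. Since $\xi=\Gamma X$, \eqref{eq-energy} and \eqref{eq-cond} give
$\frac d{ds}|X|_{-1}^2\le-2a|X|_{-1}^2$. Hence, almost surely,
\begin{equation}\label{eq-bounds}
|X(s)|_{-1}\le r(s)\delta\quad(s\le t),\qquad \int_0^t|\xi|^2\le J\delta^2 .
\end{equation}

\noindent{\it Step 2: H\"older's inequality.}
Let $q=p/(p-1)$. Under $R^\xi\PP$, the process $v$ has the law of $u^n(\cdot;y)$. Therefore
\[
\big(P_t^{n,c}\phi^{1/p}(y)\big)^p=\E\big[R^\xi\phi^{1/p}(v(t))\big]^p
\le\E\big[(R^\xi)^q\big]^{p/q}\,\E[\phi(v(t))].
\]
By \eqref{eq-bounds},
\[
(R^\xi)^q\le R^{q\xi}\,e^{q(q-1)J\delta^2/2},\qquad
\phi(v(t))\le e^{Lr(t)\delta}\phi(u(t)).
\]
As $\E[R^{q\xi}]=1$ and $q-1=1/(p-1)$, this proves \eqref{eq-key} for $P_t^{n,c}$. Both
$\phi$ and $\phi^{1/p}$ are bounded and Lipschitz, so we may let $n\to\infty$ by
Theorem \ref{thm-known}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
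Take $\Gamma=-\frac\ell2B^{-1}A\Pi_N$. The left side of \eqref{eq-cond} equals
\[
D(z)+\ell|\Pi_Nz|^2\ge\sum_{k\le N}\mu_kz_k^2+\sum_{k>N}(\mu_k-\lambda)z_k^2
\ge2\alpha|z|_{-1}^2 .
\]
So \eqref{eq-key} holds with $r(t)=e^{-\alpha t}$ and
$J=\ell^2M^2(1-e^{-2\alpha t})/(8\alpha)$. By Jensen's inequality, its left side is at least
$\exp(P_t^c\log\phi(y))$. Take logarithms and let $p\to\infty$.
\end{proof}

The next result is not used in the proof of either Harnack inequality. It shows that the
coefficient in \eqref{eq-A} cannot be lowered.

\begin{prop}\label{prop-sharp}
Let $\lambda>2$ and $c=0$, and let $N\ge1$ be large enough that $\alpha=\pi^4/2$. Suppose
that, for every $B$ satisfying {\bf (D)} with this $N$, Theorem \ref{thm-A} holds with a fixed
number $C$ in place of $\ell^2/16$. Then $C\ge\ell^2/16$.
\end{prop}

\begin{proof}
We linearize at $0$ by taking a small noise. Let $B_1e_k=\mu_k^{3/2}e_k$ for $k\le N$ and
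$B_1e_k=0$ for $k>N$. Take $B=\e B_1$, so that $M=1/\e$. For $x\in\{0,\pi e_1\}$, let $Z=Z^x$
be the Gaussian process in ${\rm span}\{e_1,\dots,e_N\}$ solving
\[
dZ=-\tfrac12A(AZ+\ell Z)\,dt+B_1dW,\qquad Z(0)=x .
\]
Lemma \ref{lem-energy} applies to $u^n(\cdot;\e x)-\e Z$ with
$h=\frac12A\{p_n(\e Z)-2\e Z\}$, and
\[
|h|_{-1}=\tfrac\e2\,\big|(p_n'(\e Z)-2)\,\partial_\theta Z\big| .
\]
We have $0\le p_n'(w)-2\le3w^2$ for $|w|\le\frac12$, and $Z$ and $\partial_\theta Z$ are
pathwise bounded on $[0,t]\times[0,1]$. So $\sup_{n}\sup_{s\le t}|h(s)|_{-1}=O(\e^3)$
pathwise. By \eqref{eq-stab}, along any sequence $\e\to0$,
\[
\sup_n|\e^{-1}u^n(t;\e x)-Z^x(t)|_{-1}\to0\quad\text{a.s.}
\]
Hence $P_t^0[\psi(\cdot/\e)](\e x)\to\E[\psi(Z^x(t))]$ for every bounded Lipschitz $\psi$.
Apply the assumed inequality to $\phi=e^{\psi(\cdot/\e)}$ at the points $0$ and $\e\pi e_1$,
whose distance is $\e$. In the limit,
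\[
\E[\psi(Z^{\pi e_1}(t))]\le\log\E\big[e^{\psi(Z^0(t))}\big]
+C\,\frac{1-e^{-2\alpha t}}\alpha+e^{-\alpha t}\|\nabla\psi\|_\infty .
\]
By truncation and dominated convergence we may take $\psi(z)=\sigma z_1/\pi$ with $\sigma>0$.
Its Lipschitz constant is $\sigma$. The process $Y=\langle Z,e_1\rangle/\pi$ solves
$dY=\beta Ydt+\pi^2d\langle W,e_1\rangle$ with $\beta=\ell\pi^2/2-\alpha$. Thus
\[
\sigma e^{\beta t}\le\frac{\sigma^2\pi^4}2\int_0^te^{2\beta s}ds
+C\,\frac{1-e^{-2\alpha t}}\alpha+\sigma e^{-\alpha t},\qquad t>0 .
\]
The two sides agree at $t=0$. Comparing their derivatives there gives
$4C\ge\sigma\ell\pi^2-\sigma^2\pi^4$, and we choose $\sigma=\ell/(2\pi^2)$.
\end{proof}

\section{Harnack inequality with power for space-time white noise}\label{sec-3}

We now assume {\bf (W)}. This also covers $B=d/d\theta$, which has the same covariance
$BB^*=-A$ and hence the same semigroup. By \cite[Theorem 1.1]{DG}, $P_t^c$ is here the
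transition semigroup of the unique strong solution of \eqref{sch}. Put
\[
I(t)=\int_0^te^{\kappa s}ds .
\]

\begin{thm}\label{thm-B}
Assume {\bf (W)} and let $\lambda>0$ be arbitrary. For $t>0$, $p>1$, $x,y\in E$ and
$\phi\in B_b(\HH^c)$,
\begin{equation}\label{eq-B}
|P_t^c\phi|^p(y)\le P_t^c|\phi|^p(x)\,\exp\Big\{\frac{p\,|x-y|_{-1}^2}{2(p-1)I(t)}\Big\}.
\end{equation}
If moreover $\phi>0$, then
\begin{equation}\label{eq-Blog}
P_t^c\log\phi(y)\le\log P_t^c\phi(x)+\frac{|x-y|_{-1}^2}{2I(t)} .
\end{equation}
\end{thm}

\begin{proof}
The map $B^{-1}z=\sum_{k\ge1}\mu_k^{-1/2}z_ke_k$ is an isometry of $\HH^0$ into $L^2$. For
$\e>0$, take
\[
\rho(s)=\e+I(t)-I(s),\qquad \Gamma(s)=\frac{e^{\kappa s}}{\rho(s)}\,B^{-1}.
\]
By \eqref{eq-D}, condition \eqref{eq-cond} holds with $a=\kappa/2-\rho'/\rho$. Then
$r(s)=e^{-\kappa s/2}\rho(s)/\rho(0)$, so that
\[
J=\frac{I(t)}{(\e+I(t))^2}\le\frac1{I(t)},\qquad r(t)=\frac{\e\,e^{-\kappa t/2}}{\e+I(t)} .
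\]
Let $\phi$ be bounded and Lipschitz with $\inf\phi>0$. Applying \eqref{eq-key} to $\phi^p$ and
letting $\e\to0$ gives \eqref{eq-B} for this $\phi$. Such functions are dense in the
non-negative cone of $L^p(P_t^c(x,\cdot)+P_t^c(y,\cdot))$, and $|P_t^c\phi|\le P_t^c|\phi|$.
So \eqref{eq-B} holds on $B_b(\HH^c)$.

For \eqref{eq-Blog}, apply \eqref{eq-B} to $\phi^{1/p}$, use Jensen's inequality as before,
and let $p\to\infty$.
\end{proof}

\begin{rem}
If $\lambda<\pi^2$, then $\kappa=\pi^2(\pi^2+2-\lambda)>\pi^2(\pi^2-\lambda)$. Since $I(t)$
increases with $\kappa$,
\[
\frac1{I(t)}<\frac{(\pi^2-\lambda)\pi^2}{e^{(\pi^2-\lambda)\pi^2t}-1}.
\]
Thus Theorem \ref{thm-B} contains both inequalities of \cite[Theorem 3.3]{GX}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} J. M. Altschuler and S. Chewi, Shifted composition I: Harnack and reverse
transport inequalities, arXiv:2311.14520.

\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang, Harnack inequality and heat kernel
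estimates on manifolds with curvature unbounded below, Bull. Sci. Math. 130 (2006), 223--233.

\bibitem{BWY} J. Bao, F.-Y. Wang and C. Yuan, Asymptotic log-Harnack inequality and
applications for stochastic systems of infinite memory, Stochastic Process. Appl. 129 (2019),
4576--4596.

\bibitem{CH} J. W. Cahn and J. E. Hilliard, Free energy of a nonuniform system. I. Interfacial
free energy, J. Chem. Phys. 28 (1958), 258--267.

\bibitem{DD} G. Da Prato and A. Debussche, Stochastic Cahn-Hilliard equation, Nonlinear Anal.
26 (1996), 241--263.

\bibitem{DRW} G. Da Prato, M. R\"ockner and F.-Y. Wang, Singular stochastic equations on
Hilbert spaces: Harnack inequalities for their transition semigroups, J. Funct. Anal. 257
(2009), 992--1017.

\bibitem{DG} A. Debussche and L. Gouden\`ege, Stochastic Cahn-Hilliard equation with double
singular nonlinearities and two reflections, SIAM J. Math. Anal. 43 (2011), 1473--1494.
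Numbering as in arXiv:0908.4295.

\bibitem{GM} L. Gouden\`ege and L. Manca, Asymptotic properties of stochastic Cahn-Hilliard
equation with singular nonlinearity and degenerate noise, Stochastic Process. Appl. 125
(2015), 3785--3800.

\bibitem{GX} L. Gouden\`ege and B. Xie, Ergodicity of stochastic Cahn-Hilliard equations with
logarithmic potentials driven by degenerate or nondegenerate noises, arXiv:2101.05017.

\bibitem{HM} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier-Stokes equations with
degenerate stochastic forcing, Ann. of Math. 164 (2006), 993--1032.

\bibitem{LWZ} Q. Li, F.-Y. Wang and T. Zhang, Asymptotic log-Harnack inequality for degenerate
SPDEs with reflection, arXiv:2603.02774.

\bibitem{W97} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds,
Probab. Theory Related Fields 109 (1997), 417--424.

\bibitem{W07} F.-Y. Wang, Harnack inequality and applications for stochastic generalized
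porous media equations, Ann. Probab. 35 (2007), 1333--1350.

\bibitem{W10} F.-Y. Wang, Harnack inequalities on manifolds with boundary and applications,
J. Math. Pures Appl. 94 (2010), 304--321.

\bibitem{W11} F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension
to Neumann semigroup on nonconvex manifolds, Ann. Probab. 39 (2011), 1449--1467.

\bibitem{W13} F.-Y. Wang, Harnack Inequalities for Stochastic Partial Differential Equations,
Springer, New York, 2013.

\bibitem{Xu} L. Xu, A modified log-Harnack inequality and asymptotically strong Feller
property, J. Evol. Equ. 11 (2011), 925--942.

\end{thebibliography}

\end{document}
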